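\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\fat}[1]{\|#1\|}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Geometric realization without cofibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
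A classical theorem of Segal identifies the geometric realization of a simplicial space with its homotopy colimit, provided that the degeneracy maps are cofibrations. We show that for Hausdorff spaces, up to weak homotopy equivalence, only the zero-dimensional part of this hypothesis is needed. In particular, the conclusion holds for every simplicial space whose terms are metrizable and locally path-connected. We use this to extend the delooping and group completion theorems for the standard classifying space to monoids that are not well-pointed, to obtain a spectral sequence for reduced suspensions at wild basepoints, and to answer a question of Brazas and Gillespie on transfinite abelianization.
\end{abstract}

\maketitle

\section{Introduction}

Segal's comparison theorem \cite[Proposition A.1]{Segal} relates the two standard realizations of a simplicial space $X$. The geometric realization $|X|$ is the one that occurs as a reduced suspension or as the usual classifying space of a topological monoid. The fat realization $\fat{X}$ ignores the degeneracy maps; it models the homotopy colimit of $X$ and is the one accessible to computation. The theorem states that the quotient map $q:\fat{X}\to|X|$ is a homotopy equivalence if $X$ is \textit{good}, meaning that every degeneracy map is a closed cofibration. This hypothesis, like May's properness \cite[\S 11]{May}, is a principal reason why basepoints are assumed to be nondegenerate in the theory of classifying spaces and iterated loop spaces.

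Some hypothesis is necessary. The reduced suspension $\Sigma A$ is the realization of a simplicial space whose $n$-th term is a wedge of $n$ copies of $A$. When $A$ is a convergent sequence based at its limit, the fat realization has a countable fundamental group, whereas $\Sigma A$ is the Hawaiian earring $\bbh$; see also the example of Lawson cited in \cite[Remark 2.3]{ERW}. The usual responses are to work only with $\fat{X}$ \cite{ERW} or to require that the degeneracies split off \cite{DI}.

Much less is known about $|X|$ when $X$ is not good. The group $\pi_1(\Sigma A)$ was studied by Corson and Hojka \cite{CH} and by Brazas and Gillespie \cite{BG2}, who showed that it vanishes exactly when $A$ is \textit{sequentially $0$-connected} at its basepoint. One dimension higher, the infinitary Eckmann-Hilton Principle of Brazas and Gillespie \cite{BG1} imposes relations on $\pi_2(\Sigma A)$ that do not hold in the unreduced suspension. For instance, $\pi_2(\Sigma\bbh)\cong\bbz^{\bbn}$ \cite{EK} is a proper quotient of $H_1(\bbh)$. Thus the classical skeleton-by-skeleton comparison breaks down even for Peano continua, and one might expect a new local obstruction in every dimension.

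We prove that there is no obstruction above dimension zero. Call $X$ \textit{$0$-good} if sequences of nearly degenerate simplices can be joined to degenerate simplices by small paths (Definition \ref{defgood}). Our main result is that \textit{$q:\fat{X}\to|X|$ is a weak homotopy equivalence for every $0$-good simplicial Hausdorff space} (Theorem \ref{mainthm}). Every good simplicial space is $0$-good, and so is every simplicial space with metrizable, locally path-connected terms, regardless of its structure maps. Consequently, geometric realization preserves levelwise weak equivalences between all such spaces. No assumption is made about small loops or small spheres.

It follows that $M\to\Omega BM$ is a weak equivalence, or a homological group completion, under the usual conditions on $\pi_0(M)$ for any Hausdorff topological monoid $M$ that is first countable and locally path-connected at its identity (Theorem \ref{monoidthm}). For reduced suspensions of path-connected spaces our hypothesis is also necessary, and the comparison gives a spectral sequence converging to their homotopy groups (Theorem \ref{suspthm}). Its lowest term leads to a complete answer to the problem that concludes \cite{BG1} (Theorem \ref{problemthm} and Example \ref{counterexample}).

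The paper is organized as follows. Section \ref{secprelim} fixes notation and introduces $0$-goodness. In Section \ref{secprofinite}, we replace a map from a polyhedron to $|X|$ by a simplicial map defined on an inverse limit of subdivisions. In Section \ref{secmodels}, we assign a finite bisimplicial model to each subdivision and show that it maps to the model of the next one once small arcs have been attached to the latter. In Section \ref{seccomparison}, we compose infinitely many of these maps and prove the main theorem. As in the infinite homotopies of \cite{EK} and \cite{BG1}, convergence comes from bounding the image of each step rather than its complexity. Section \ref{secapplications} contains the applications.

\section{Preliminaries and Notation}\label{secprelim}

Let $I=[0,1]$ and $[n]=\{0<1<\dots<n\}$. We write $\Delta[n]$ for the simplicial $n$-simplex and $\Delta^n$ for its realization. A sequence of paths is \textit{null at $x$} if each neighborhood of $x$ contains all but finitely many of their images.

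A \textit{simplicial space} is a simplicial object in the category of all topological spaces, simplicial sets being the discrete ones. It is \textit{Hausdorff} if all of its terms are. Both realizations carry the quotient topology from $\coprod_nX_n\times\Delta^n$. A simplex is \textit{$i$-degenerate} if it lies in the image of $s_i$. Equivalently, it is fixed by the operator $s_id_i$, which replaces vertex $i$ by vertex $i+1$. An \textit{ordered complex} $P$ is a finite simplicial subset of the nerve of a poset. We call its nondegenerate simplices \textit{cells} and identify them with their vertex sets. The subdivision $\Sd P$ is the nerve of the poset of cells.

We regard a bisimplicial set $Z$ as the simplicial object $p\mapsto Z_p=Z_{p,\bullet}$ and, by realizing each $Z_p$, as a simplicial space. Then $|Z|\cong|\diag Z|$. The $0$-simplices of the $Z_p$ are called \textit{nodes}; they form the simplicial set $Z_{\bullet,0}$. The representable bisimplicial sets are denoted $\Delta[p]\boxtimes\Delta[m]$.

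Following Waldhausen, a piecewise linear map of compact polyhedra is \textit{simple} if all of its point inverses are contractible (in particular, nonempty). In addition to standard simplicial homotopy theory \cite{GJ}, we use the following facts.
\begin{enumerate}
\item[(R1)] A levelwise weak equivalence induces a weak equivalence of fat realizations \cite[Theorem 2.2]{ERW}, \cite[Appendix A]{DI}.
\item[(R2)] If $Z$ is a bisimplicial set, then $q:\fat{Z}\to|Z|$ is a homotopy equivalence \cite[Proposition A.1]{Segal}.
\item[(R3)] If $X$ is Hausdorff, then so is $|X|$ \cite{dSP}.
\item[(R4)] Let $f:A\to B$ be simple, $(K,K')$ a compact polyhedral pair, and $g:K\to B$ a map. Every lift of $g|_{K'}$ extends to a map $\wt g:K\to A$ with $f\wt g$ as close to $g$ as we wish \cite[\S 2]{Lacher}. In particular, simple maps are homotopy equivalences, and composites of simple maps are simple.
\end{enumerate}

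Every point of $|X|$ has a unique \textit{normal form} $[x',t']$, with $x'$ nondegenerate and $t'$ interior. For $t\in\Delta^n$, let $J_i(t)$ be the open interval from $t_0+\dots+t_{i-1}$ to $t_0+\dots+t_i$. The normal form $[x',t']$ of $[x,t]$ is obtained by passing to the face of $x$ on which $t$ is supported and then removing degeneracies. Hence each nonempty $J_i(t)$ lies in a unique $J_{\nu(i)}(t')$, and
\begin{equation}\label{normalform}
\theta^{*}x=(\nu\theta)^{*}x'\quad\text{for every monotone }\theta:[p]\to\{i\mid t_i>0\}.
\end{equation}

\begin{lemma}\label{limitlemma}
Let $X$ be a simplicial Hausdorff space and let $z_r=[x_r,t_r]$ be a sequence in normal form converging to $z\in|X|$. Then the dimensions of the $x_r$ are bounded. If they all equal $n$ and $t_r\to t$, then $\{x_r\}$ has a cluster point $x\in X_n$, and $[x,t]=z$.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, either $\dim x_r\to\infty$ or the $x_r$ lie in $X_n$ and have no cluster point. If $[y,s]=z_r$, then $x_r$ is a face of $y$. Therefore the preimages of the points $z_r$ in any $X_p\times\Delta^p$ form a locally finite family, and they are closed by (R3). So every tail of the subsequence is closed in $|X|$ and must contain $z$. Then $z_r=z$ infinitely often, which contradicts both alternatives. Finally, $[x,t]$ is a cluster point of $\{z_r\}$ and so equals $z$ by (R3).
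\end{proof}

\begin{definition}\label{defgood}
A pair of spaces $(A,A')$ is \textit{$0$-cofibered} if the following holds. Whenever $S$ is a compact metric space, $S_0\subseteq S$ is closed, $S\setminus S_0$ is discrete, and $g:(S,S_0)\to(A,A')$ is a map, one may delete finitely many points of $S\setminus S_0$ so that the restriction of $g$ is homotopic rel.\ $S_0$ to a map into $A'$. A simplicial space $X$ is \textit{$0$-good} if every pair $(X_{n+1},s_iX_n)$ is $0$-cofibered.
\end{definition}

Every subset of $S$ containing $S_0$ is closed. We may therefore take the homotopy to be stationary at all points that $g$ already maps into $A'$.

\begin{proposition}\label{goodprop}
The pair $(A,A')$ is $0$-cofibered in each of the following cases:
\begin{enumerate}
\item $A'\to A$ is a closed cofibration,
\item $A$ is metrizable and locally path-connected at each point of $A'$,
\item $A'=\{e\}$, and for every sequence $a_k\to e$ there are paths from $a_k$ to $e$, defined for all large $k$, that are null at $e$.
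\end{enumerate}
\end{proposition}

\begin{proof}
The set $S\setminus S_0$ is countable, and only finitely many of its points lie outside a given neighborhood of $S_0$. This proves (3). It also proves (1), since a neighborhood of $A'$ deforms into $A'$ rel.\ $A'$. For (2), suppose $S\setminus S_0=\{c_1,c_2,\dots\}$ is infinite, and let $r_k\in[0,\infty]$ be the infimum of the diameters of paths from $g(c_k)$ to $A'$. Every subsequence of $\{g(c_k)\}$ clusters at a point of $A'$, so $r_k\to0$. Paths of diameter less than $r_k+1/k$ give the homotopy.
\end{proof}

Condition (3) is clearly also necessary when $A'=\{e\}$. It holds if $A$ is first countable and locally path-connected at $e$. In the terminology of \cite{BG2}, $A$ is \textit{sequentially $0$-connected at $e$} exactly when $A$ is path-connected and $(A,e)$ is $0$-cofibered.

\section{Profinite simplicial approximation}\label{secprofinite}

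\subsection{A tower of subdivisions}

Let $K$ be a compact polyhedron of dimension $d$, triangulated by an ordered complex $T_0$ and metrized by a linear embedding. Set $T_{j+1}=\Sd T_j$, let $\mu_j$ be the mesh of $T_j$, and let $\ell_j:T_{j+1}\to T_j$ be the last vertex map $\sigma\mapsto\max\sigma$. We subdivide the entire tower once more and define
\[Y^j=\Sd T_j,\qquad b_j=\Sd\ell_j:Y^{j+1}\to Y^j.\]

\begin{lemma}\label{simplelemma}
Each map $|b_j|$ is simple.
\end{lemma}

\begin{proof}
In each cell $\sigma$ of $T_{j+1}$, choose an interior point that maps to the barycenter of $\ell_j(\sigma)$. Subdividing at these points identifies $|b_j|$ with $|\ell_j|$, so it suffices to consider the latter.

Extend the order on the vertices of $T_j$ to a total order. Encode a point $\sum_\sigma a_\sigma\sigma$ of $|\Sd T_j|$ by the numbers $x_v=\sum_{\sigma\ni v}a_\sigma$. This identifies $|\Sd T_j|$ with the space of nonnegative functions $x$ that have maximum $1$ and whose support is a cell. Given $y\in|T_j|$, put $\bar y_v=\sum_{w\geq v}y_w$. Then $x$ maps to $y$ if and only if $\max_{w\geq v}x_w=\bar y_v$ for all $v$. This means that $x_v=\bar y_v$ when $y_v>0$ and that $x_v\leq\bar y_v$ when $y_v=0$. Shrinking the coordinates of the second kind to $0$ contracts the point inverse.
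\end{proof}

Let $Y=\varprojlim_jY^j$, a simplicial compact metrizable space with projections $\pr_j:Y\to Y^j$. A simplex of $Y$ is $i$-degenerate as soon as infinitely many of its projections are. Hence a nondegenerate simplex remains nondegenerate in $Y^j$ for large $j$, and it has dimension at most $d$. By compactness and the uniqueness of normal forms, $|Y|\to\varprojlim_j|Y^j|$ is a homeomorphism.

A vertex $y\in Y_0$ is a sequence of cells $\sigma_j$ of $T_j$ with $\ell_j(\sigma_{j+1})=\sigma_j$. For $l\geq j$, the carrier of $\sigma_l$ in $T_j$ contains $\sigma_j$. Therefore the $\sigma_l$ converge to a point $\eps(y)\in K$ that is within $\mu_j$ of every point of $\sigma_j$. The function $\eps$ is continuous and takes a single value on the vertices of any simplex. It thus defines maps $\eps:Y_p\to K$ and $\eps:|Y|\to K$. With the standard identification $|Y^j|=K$, we have
\begin{equation}\label{mesh}
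\operatorname{dist}(\eps(z),\pr_j(z))\leq\mu_j\quad\text{for all }z\in|Y|.
\end{equation}

Let $V\subseteq Y_0$ be the inverse limit of the vertex sets of the $T_j$. A vertex $y=(\sigma_j)$ determines the nonempty finite set $V_y=\varprojlim_j\sigma_j\subseteq V$, on which $\eps$ has the constant value $\eps(y)$. Since $V_y$ projects onto each $\sigma_j$, the function $y\mapsto V_y$ is continuous for the Hausdorff metric. If $y_0,\dots,y_p$ are the vertices of a simplex, then $V_{y_0}\subseteq\dots\subseteq V_{y_p}$. This nesting is the purpose of the extra subdivision.

\subsection{The approximation theorem}

The next result does not require $0$-goodness.

\begin{theorem}\label{profinitethm}
Let $X$ be a simplicial Hausdorff space and let $f:K\to|X|$ be a map, written in normal form as $f(k)=[x_k,t_k]$. There exist a map of simplicial spaces $\phi:Y\to X$ and a homotopy from $f\eps$ to $|\phi|$ such that
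\begin{enumerate}
\item $\phi(y)$ lies in the simplicial subset generated by $x_{\eps(y)}$,
\item the track of each $z\in|Y|$ consists of points of the form $[x_{\eps(z)},t]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{limitlemma}, $n(k)=\dim x_k$ is bounded by some $N$. Call the intervals $J_i(t_k)$ the \textit{gaps} of $k$. They correspond, in order, to the vertices of $x_k$. We will select gaps continuously.

Say that a sequence $k_r\to k$ is \textit{regular} if $n(k_r)=n$ is constant and $t_{k_r}$ converges to some $t\in\Delta^n$. Every convergent sequence has a regular subsequence. For a regular sequence, Lemma \ref{limitlemma} gives a cluster point $x$ of $\{x_{k_r}\}$ with $[x,t]=f(k)$. Thus each nonempty $J_i(t)$ lies in a gap $J_{\nu(i)}(t_k)$. In particular, $n\geq n(k)$, and equality implies $t=t_k$.

Put $\delta=(N+2)^{-N-1}$. By the previous paragraph, the set
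\[R=\{(k,a,b)\in K\times I^2\mid b-a\geq\delta\text{ and }(a,b)\text{ lies in a gap of }k\}\]
is compact. Let $W$ be the set of pairs $(k,J)$, where $J$ is a gap of $k$ of length at least $\delta$, topologized as a quotient of $R$. Two points $(k,a,b)$ and $(k,a',b')$ are identified exactly when $(k,\min\{a,a'\},\max\{b,b'\})\in R$. This relation is closed, so $W$ is compact and metrizable. The linear orders on the fibers of $W\to K$ form a closed relation, namely the image of the compact set of pairs with $a\leq a'$. For a regular sequence, we have
\begin{equation}\label{gaplimit}
(k_r,J_i(t_{k_r}))\to(k,J_{\nu(i)}(t_k))
\end{equation}
whenever the terms on the left lie in $W$.

Let $\Theta(k)\subseteq W$ consist of the gaps of $k$ of length greater than $(N+2)^{-n(k)-1}$. This finite set is nonempty, since some gap has length at least $1/(N+1)$. We claim that $\Theta$ is lower semicontinuous. It suffices to show that, for a regular sequence $k_r\to k$, each $(k,J)\in\Theta(k)$ is a limit of points of $\Theta(k_r)$. If $n=n(k)$, this follows from $t=t_k$. If $n>n(k)$, then $t$ cuts $J$ into at most $N+1$ pieces, so some $J_i(t)\subseteq J$ has length greater than $(N+2)^{-n(k)-2}\geq(N+2)^{-n-1}$. The claim then follows from \eqref{gaplimit}.

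By Michael's theorem \cite{Michael}, a lower semicontinuous function from a zero-dimensional compact space to the nonempty closed subsets of a complete metric space has a continuous selection. Hence there is a map $w:V\to W$ with $w(v)\in\Theta(\eps(v))$. For $y\in Y_0$, set $m(y)=\max w(V_y)$. Since $y\mapsto V_y$ is continuous and the order is closed, $m:Y_0\to W$ is continuous.

If $y\in Y_p$ has vertices $y_0,\dots,y_p$ and $k=\eps(y)$, then $m(y_0)\leq\dots\leq m(y_p)$. So there is a monotone function $\theta_y:[p]\to[n(k)]$ with $m(y_i)=(k,J_{\theta_y(i)}(t_k))$. Define
\[\phi(y)=\theta_y^{*}x_k,\qquad H([y,s],u)=[x_k,\,(1-u)t_k+u(\theta_y)_{*}s].\]
These formulas respect simplicial operators and satisfy (1) and (2).

To check continuity, let $(y_r,s_r,u_r)\to(y,s,u)$ in $Y_p\times\Delta^p\times I$. Any subsequence has a further subsequence along which $k_r=\eps(y_r)$ is regular and $\theta_{y_r}=\theta$ is constant. Let $x$, $t$, and $\nu$ be as above. Then $t_{\theta(i)}\geq\delta$ for all $i$, and \eqref{gaplimit} and the continuity of $m$ give $\theta_y=\nu\theta$. By \eqref{normalform},
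\[\phi(y)=\theta^{*}x\quad\text{and}\quad H([y,s],u)=[x,(1-u)t+u\theta_{*}s].\]
These are cluster points of $\{\phi(y_r)\}$ and $\{H([y_r,s_r],u_r)\}$ along the chosen subsequence. A sequence converges to any point at which all of its subsequences cluster, so $\phi$ and $H$ are continuous.
\end{proof}

\section{Finite models and refinement maps}\label{secmodels}

\subsection{Coherent simplices}

We use a standard model for homotopy coherent simplices, in the spirit of \cite[Chapter XI]{BK}. Let $Q[n]$ be the bisimplicial set whose $(p,m)$-simplices are the pairs
\[(a,\;S_0\subseteq\dots\subseteq S_m),\]
where $a:[p]\to[n]$ is monotone and $Im(a)\subseteq S_0\subseteq\dots\subseteq S_m\subseteq[n]$. Taking images of subsets makes $Q[n]$ functorial in $[n]$. Let $Q$ be the resulting colimit-preserving functor from simplicial sets to bisimplicial sets. Its right adjoint is given by $(NZ)_n=\Hom(Q[n],Z)$.

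The map $Q\partial\Delta[n]\to Q[n]$ is the inclusion of the simplices with $S_m\neq[n]$, so $Q$ preserves inclusions. The projection $Q[n]\to\Delta[n]$ has the section $a\mapsto(a,[n])$, and the relation $S\subseteq[n]$ gives a levelwise deformation onto this section that commutes with the operators in $p$. By induction over simplices, $QA\to A$ is a levelwise weak equivalence for every $A$. In particular, $|QA|\simeq|A|$.

The maps $Q[n]\to\Delta[n]\boxtimes\Delta[n]$, $(a,(S_i)_i)\mapsto(a,(\max S_i)_i)$ induce a natural bisimplicial map
\[\gamma:Q(\diag Z)\to Z.\]
Straight lines in $\Delta^n\times\Delta^n$ give a homotopy from $|\gamma|$ to the equivalence $|Q(\diag Z)|\to|\diag Z|\cong|Z|$. Hence $|\gamma|$ is a homotopy equivalence.

The next lemma is a form of the Kan property of levelwise connected simplicial spaces. Its proof follows \cite[Appendix B]{BF}.

\begin{lemma}\label{kanlemma}
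If each $Z_p$ is a nonempty connected Kan complex, then $NZ$ is a Kan complex.
\end{lemma}

\begin{proof}
For a simplicial set $A$, let $Z(A)$ be the function complex whose $m$-simplices are the maps $QA\times(\Delta[0]\boxtimes\Delta[m])\to Z$. Its vertices are the maps $A\to NZ$, and $Z(-)$ takes pushouts to pullbacks. By the deformation above, the natural map $Z_n\to Z(\Delta[n])$ is a homotopy equivalence. One obtains $Q[n]$ from $Q\partial\Delta[n]$ by attaching $\Delta[S_0]\boxtimes\Delta[m]$ along $\Delta[S_0]\boxtimes\partial\Delta[m]$ for each strict chain $S_0\subset\dots\subset S_m=[n]$. Thus $Z(A)\to Z(A')$ is a Kan fibration whenever $A'\subseteq A$.

A vertex of $Z_0$ gives compatible basepoints in all $Z(A)$. For $t\geq1$, let $\Pi^t$ be the simplicial group $p\mapsto\pi_t(Z_p)$. We claim that if $A$ is a union of $k$ facets of $\Delta[n]$, with $1\leq k\leq n$, then $Z(A)$ is connected and the natural maps $\pi_tZ(A)\to\Hom(A,\Pi^t)$ are isomorphisms. This is clear for $k=1$. Otherwise, write $A=A'\cup B$, where $B$ is a facet and $A'$ is the union of the others. Then $A'\cap B$ is a union of $k-1$ facets of $B$, and the claim holds for $A'$, $B$, and $A'\cap B$ by induction. The inclusion $A'\cap B\to B$ is anodyne and simplicial groups are Kan complexes. Hence $\pi_tZ(B)\to\pi_tZ(A'\cap B)$ is onto for all $t\geq1$. The claim now follows from the Mayer-Vietoris sequence of the homotopy pullback $Z(A)=Z(A')\times_{Z(A'\cap B)}Z(B)$.

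In particular, for each horn $\Lambda\subseteq\Delta[n]$, the fibration $Z(\Delta[n])\to Z(\Lambda)$ has a connected base and a nonempty total space. It is therefore onto on vertices.
\end{proof}

\subsection{Fibers and vertical arcs}

Fix an ordered complex $P$, and let $Z\to P$ be a bisimplicial set over $P$. For a cell $\sigma$, let $\sigma^{(n)}$ be the simplex of $P$ obtained by listing each vertex of $\sigma$ exactly $n+1$ times. Its vertices are indexed by $\sigma\times[n]$ in lexicographic order. Let $Z^\sigma_n$ be the simplicial set lying over $\sigma^{(n)}$. Since $\sigma\times[n]$ is functorial in both variables, $Z^\sigma$ is a bisimplicial set that depends contravariantly on $\sigma$. There are evaluation maps over $P$,
\[ev:\Delta[\sigma]\times Z^\sigma\to Z,\qquad ev(a,z)=(a,id)^{*}z,\]
where $a:[n]\to\sigma$, $z\in Z^\sigma_n$, and $(a,id):[n]\to\sigma\times[n]$. If $a$ takes values in a face $\sigma'$, then $ev(a,z)$ is unchanged when $z$ is replaced by its image in $Z^{\sigma'}$.

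For finite $Z$, the fiber of $|Z|\to|P|$ over an interior point of $\sigma$ is homeomorphic to $|Z^\sigma|$. Indeed, both constructions preserve the colimit that presents $Z$ by its simplices. For $Z=\Delta[p]\boxtimes\Delta[m]$, both are naturally the product of $\Delta^m$ with the faces of $\Delta^p$ that lie over the vertices of $\sigma$.

\begin{definition}\label{defplus}
Let $C\to P$ be a finite bisimplicial set over $P$ with $\dim C_{\bullet,0}\leq d$. A \textit{vertical pair} $(z,i)$ consists of a node $z\in C_{p,0}$ and an index $i$, with $0\leq i<p\leq d+1$, such that the image of $z$ in $P$ is $i$-degenerate. Let $C^{+}$ be obtained from $C$ by attaching, for each vertical pair, a cylinder $\Delta[p]\boxtimes\Delta[1]$ with ends $z$ and $s_id_iz$.
\end{definition}

The two ends of a cylinder lie over the same simplex of $P$. Hence $C^{+}$ is a finite bisimplicial set over $P$, and it has the same nodes as $C$.

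\begin{lemma}\label{connectedlemma}
If $|C^\sigma|$ is nonempty and connected, then so is $(C^{+})^\sigma_n$ for every $n$.
\end{lemma}

\begin{proof}
We first show, for all $p$, that a node $z\in C_{p,0}$ lying over an $i$-degenerate simplex is joined to $s_id_iz$ in $C^{+}_p$. This holds by construction if $p\leq d+1$. If $p>d+1$, then $z$ is $l$-degenerate for at least two values of $l$, so $z=s_lz'$ with $l\neq i-1$. If $l=i$, then $z=s_id_iz$. Otherwise, $s_id_iz=s_l(s_{i'}d_{i'}z')$, where $i'=i$ if $l>i$ and $i'=i-1$ if $l<i-1$. Since $z'$ lies over an $i'$-degenerate simplex, induction on $p$ applies.

Repeating these moves, we join any node of $(C^{+})^\sigma_n$ to the node obtained by replacing each vertex $(v,l)$ with $(v,n)$. Thus the degeneracy $\pi_0((C^{+})^\sigma_0)\to\pi_0((C^{+})^\sigma_n)$ is onto. The simplicial set $n\mapsto\pi_0((C^{+})^\sigma_n)$ is therefore constant, with value $\pi_0|(C^{+})^\sigma|$. This set is a point because $C$ and $C^{+}$ have the same nodes.
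\end{proof}

\subsection{The refinement map}

For a cell $\sigma$ of $P$, let $D^\sigma\subseteq\Sd P$ be the nerve of the poset of cells containing $\sigma$. It is contractible. Note that $(QP)_p$ is the disjoint union of the complexes $D^{Im(a)}$ for $a\in P_p$, so $|QP|$ is the compact polyhedron $\bigcup_\sigma|\sigma|\times|D^\sigma|$. Its projection to $|P|$ is simple.

\begin{definition}
The \textit{finite model} of $P$ is the bisimplicial set
\[F(P)=\bigcup_\sigma\Delta[\sigma]\times QD^\sigma\subseteq P\times Q(\Sd P).\]
\end{definition}

The projection $|F(P)|\to|P|$ is simple, since its fiber over an interior point of $\sigma$ is $|QD^\sigma|$. The nodes of $QD^\sigma$ form a disjoint union of simplices, one for each cell of $D^\sigma$. Since $\dim\sigma+\dim D^\sigma\leq\dim P$, we have $\dim F(P)_{\bullet,0}\leq\dim P$.

The essential feature of the next lemma is that the domain $F(P)$ does not depend on $C$.

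\begin{lemma}[Refinement]\label{refinementlemma}
Let $C\to P$ be as in Definition \ref{defplus}, and suppose that every point inverse of $|C|\to|P|$ is contractible. Then there is a map of simplicial spaces $\rho:F(P)\to C^{+}$ over $P$ such that
\begin{enumerate}
\item $\rho$ carries nodes to nodes,
\item for every map $h:K\to|F(P)|$ from a compact polyhedron and every $\eta>0$, there is a homotopy in $|C^{+}|$ from $|\rho|h$ to a map $h':K\to|C|$ whose tracks project to sets of diameter less than $\eta$ in $|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_p\subseteq\Sing|C^{+}_p|$ consist of the singular simplices all of whose vertices are nodes. Then $E$ is a bisimplicial set over $P$ containing $C^{+}$, and evaluating singular simplices gives a retraction of simplicial spaces $E\to C^{+}$ that preserves nodes. Each $|C^\sigma|$ is contractible by hypothesis. By Lemma \ref{connectedlemma}, each $E^\sigma_n$ is a nonempty connected Kan complex. Hence $NE^\sigma$ is a Kan complex by Lemma \ref{kanlemma}.

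Consider contravariant diagrams of simplicial sets on the poset of cells of $P$, with the model structure in which fibrations and weak equivalences are defined objectwise. The diagram $D:\sigma\mapsto D^\sigma$ is cofibrant \cite[XI.8]{BK}, being built from one free simplex for each strict chain of cells. Put $A^\sigma=\diag C^\sigma$, and factor $A\sqcup D\to\ast$ as a cofibration $A\sqcup D\to M$ followed by a trivial fibration. All of $A^\sigma$, $D^\sigma$, and $M^\sigma$ are weakly contractible, so $A\to M$ is a trivial cofibration. Therefore the maps $A^\sigma\to NC^\sigma\to NE^\sigma$ adjoint to $\gamma$ extend to natural maps $M^\sigma\to NE^\sigma$. Taking adjoints and evaluating gives maps over $P$,
\[g^\sigma:\Delta[\sigma]\times QM^\sigma\to\Delta[\sigma]\times E^\sigma\to E\to C^{+},\]
which are compatible with passage to faces of $\sigma$. Their restrictions to $\Delta[\sigma]\times QD^\sigma$ glue to a map $\rho$ satisfying (1). Their restrictions to $\Delta[\sigma]\times QA^\sigma$ have image in $C$.

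The diagram of spaces $|D|$ is built from free cells, and the spaces $|QD^\sigma|$, $|QA^\sigma|$, and $|QM^\sigma|$ are contractible. So there are natural maps $\alpha^\sigma:|D^\sigma|\to|QD^\sigma|$ and $\beta^\sigma:|D^\sigma|\to|QA^\sigma|$, and these are naturally homotopic in $|QM^\sigma|$. The maps $id\times\alpha^\sigma$ and $|g^\sigma|\circ(id\times\beta^\sigma)$ on $|\sigma|\times|D^\sigma|$ glue to maps over $|P|$,
\[\alpha:|QP|\to|F(P)|\quad\text{and}\quad\beta:|QP|\to|C|.\]
The natural homotopies glue to a homotopy $|\rho|\alpha\simeq\beta$ over $|P|$.

Given $h$, apply (R4) to $|QP|\to|P|$ to find $h_1:K\to|QP|$ whose projection is close to that of $h$. The two projections are then joined by a small homotopy in $|P|$. Apply (R4) to $|F(P)|\to|P|$ to lift this homotopy approximately to a homotopy from $h$ to $\alpha h_1$. Now $|\rho|h\simeq|\rho|\alpha h_1\simeq\beta h_1$, with projected tracks as small as we wish. Set $h'=\beta h_1$.
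\end{proof}

\section{The comparison theorem}\label{seccomparison}

\subsection{An infinite composition of refinements}

We return to the tower of Section \ref{secprofinite} and put $F^j=F(Y^j)$. The composite $|F^{j+1}|\to|Y^{j+1}|\to|Y^j|$ is simple by Lemma \ref{simplelemma} and (R4). Form $(F^{j+1})^{+}$ with respect to the map $F^{j+1}\to Y^j$, and say that its vertical pairs and cylinders have \textit{level $j$}. There are finitely many of each level. Lemma \ref{refinementlemma} provides maps $\rho_j:F^j\to(F^{j+1})^{+}$ over $Y^j$.

For $j\leq l$, we define simplicial spaces $G^{j,l}$ and maps $\psi^{j,l}:F^j\to G^{j,l}$, all over $Y^j$, by descending induction on $j$. Let $G^{l,l}=Y^l$ and let $\psi^{l,l}$ be the projection. For $j<l$, let
\[G^{j,l}=G^{j+1,l}\cup_{\psi^{j+1,l}}(F^{j+1})^{+},\]
and let $\psi^{j,l}$ be $\rho_j$ followed by the canonical map $(F^{j+1})^{+}\to G^{j,l}$. Since the $\rho_j$ preserve nodes, $G^{j,l}$ consists of $Y^l$ with the cylinders of levels $j,\dots,l-1$ attached to it. Each of its terms is a finite graph.

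Because $\rho_l$ is a map over $Y^l$, the projection $G^{l,l+1}\to Y^l=G^{l,l}$ carries $\psi^{l,l+1}$ to $\psi^{l,l}$. By descending induction, it extends to maps $G^{j,l+1}\to G^{j,l}$ that are the identity on the interiors of cylinders of level less than $l$ and that carry $\psi^{j,l+1}$ to $\psi^{j,l}$. Taking inverse limits, we obtain
\[G^j=\varprojlim_lG^{j,l},\qquad\psi^j:F^j\to G^j,\qquad\pr_j:G^j\to Y^j.\]
The following properties can be read off from the construction.
\begin{enumerate}
\item[(G1)] The terms of $G^j$ are compact and metrizable. As a set, $G^j$ is the disjoint union of $Y$ and the open cylinders $\Delta[p]\times(0,1)$ of level at least $j$. Hence $G^{j+1}\subseteq G^j$ and $\bigcap_jG^j=Y$, and the maps $\pr_j$ are compatible with the bonding maps.
\item[(G2)] The cylinder of a vertical pair $(z,i)$ of level $l$ has ends $\hat z=\psi^{l+1}(z)\in Y_p$ and $s_id_i\hat z$. The simplex $\pr_l(\hat z)$ is $i$-degenerate, and the projection to $G^{j,l}$ collapses the cylinder onto it.
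\item[(G3)] There is a map $(F^{j+1})^{+}\to G^j$ over $Y^j$ that extends $\psi^{j+1}$ and whose composite with $\rho_j$ is $\psi^j$.
\end{enumerate}

\begin{lemma}\label{deformationlemma}
For every $j$ and $\eta>0$, there are maps $h_j:K\to|F^j|$ and $h:K\to|Y|$ and a homotopy $H$ in $|G^j|$ from $|\psi^j|h_j$ to $h$ whose projection to $|Y^j|=K$ stays within distance $\eta$ of the identity.
\end{lemma}

\begin{proof}
By (R4), choose $h_j$ whose projection is within $\eta/4$ of the identity. For $l\geq j$, Lemma \ref{refinementlemma} and (G3) recursively give $h_{l+1}:K\to|F^{l+1}|$ and a homotopy in $|G^l|$ from $|\psi^l|h_l$ to $|\psi^{l+1}|h_{l+1}$. By uniform continuity of the bonding maps, we may require its tracks to have diameter less than $2^{-l-2}\eta$ in each of $|Y^j|,\dots,|Y^l|$. Place the $l$-th homotopy on $[l,l+1]$ to obtain $H:K\times[j,\infty)\to|G^j|$.

For each $l\geq j$, the maps $\pr_lH(-,u)$ are defined for $u\geq l$ and converge uniformly as $u\to\infty$. The limits are compatible, so they define $h:K\to\varprojlim_l|Y^l|=|Y|$. Set $H(-,\infty)=h$. The required estimate is clear, and it remains to check continuity at $u=\infty$.

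Let $k_r\to k$ and $u_r\to\infty$ with $u_r$ finite. The nondegenerate simplices of $G^j$ have dimension at most $d+1$, so we may write $H(k_r,u_r)=[g_r,t_r]$ with $g_r\in G^{\lfloor u_r\rfloor}_{d+1}$. By (G1), every subsequence of $\{(g_r,t_r)\}$ has a further subsequence converging to some $(y,t)\in Y_{d+1}\times\Delta^{d+1}$. Uniform convergence gives $\pr_l[y,t]=\pr_lh(k)$ for all $l$, and thus $[y,t]=h(k)$. Hence $H(k_r,u_r)\to h(k)$.
\end{proof}

The spaces $G^j$ were constructed without reference to $X$. Goodness enters only in mapping them to $X$.

\begin{lemma}\label{extensionlemma}
Let $X$ be a $0$-good simplicial Hausdorff space, $L\subseteq X$ a finite simplicial subset, and $\phi:Y\to X$ a map. For all large $j$, $\phi$ extends to a map $\Phi:G^j\to X$ that carries the cylinder of $(z,i)$ into $L$ whenever $\phi(\hat z)\in L$.
\end{lemma}

\begin{proof}
Fix $i<p\leq d+1$, and enumerate the vertical pairs $(z,i)$ of dimension $p$ and of all levels as $(z_r,i)$. By (G2), every cluster point of $\{\hat z_r\}$ lies in $s_iY_{p-1}$. Therefore
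\[S=(s_iY_{p-1}\times\{0\})\cup\{(\hat z_r,1/r)\mid r\geq1\}\subseteq Y_p\times I\]
is compact. Apply Definition \ref{defgood} to the map $(y,u)\mapsto\phi(y)$ on $S$, with $S_0=s_iY_{p-1}\times\{0\}$, and follow the resulting homotopy by the reverse of its image under $s_id_i$. For all large $r$, this gives a path $\omega_r$ in $X_p$ from $\phi(\hat z_r)$ to $s_id_i\phi(\hat z_r)$. If a subsequence of $\{\hat z_r\}$ converges to $y$, then the corresponding paths are null at $\phi(y)$.

We take $\omega_r$ to be constant whenever $\phi(\hat z_r)$ is $i$-degenerate. This covers all but finitely many of the $r$ with $\phi(\hat z_r)\in L_p$. Indeed, $L_p$ is finite, and a value taken infinitely often is the image of a cluster point and so is $i$-degenerate.

There are finitely many choices of $(p,i)$, so we may take $j$ larger than the levels of all exceptional pairs. Define $\Phi$ on the cylinder of $(z_r,i)$ by $\Phi(\theta,u)=\theta^{*}\omega_r(u)$. Then $\Phi$ commutes with simplicial operators and is continuous on $Y$ and on each closed cylinder. To prove continuity on $G^j_n$, it suffices to consider a sequence $g_r\to g$ in cylinders whose levels tend to infinity. After passing to a subsequence and reindexing, $g_r=(\theta,u_r)$ lies in the cylinder of $(z_r,i)$, where $p$, $i$, and $\theta$ are fixed and $\hat z_r\to y$. By (G2), $g=\theta^{*}y$. Hence $\Phi(g_r)=\theta^{*}\omega_r(u_r)\to\theta^{*}\phi(y)=\Phi(g)$.
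\end{proof}

\subsection{Lifting to the fat realization}

\begin{lemma}\label{liftinglemma}
Let $X$ be a $0$-good simplicial Hausdorff space, $L\subseteq X$ a finite simplicial subset, and $(K,K')$ a compact polyhedral pair. Every map $f:(K,K')\to(|X|,|L|)$ is homotopic, as a map of pairs, to $q\wt f$ for some $\wt f:(K,K')\to(\fat{X},\fat{L})$.
\end{lemma}

\begin{proof}
After a homotopy, $f$ maps a neighborhood $U$ of $K'$ into $|L|$. Choose $\eta>0$ so that $U$ contains all points within $3\eta$ of $K'$ and so that any map $K\to K$ within $2\eta$ of the identity is homotopic to the identity through maps taking $K'$ into $U$. Take $\phi$ from Theorem \ref{profinitethm}, and note that $\phi(y)\in L$ whenever $\eps(y)\in U$. Choose $j$ with $\mu_j<\eta$ for which Lemma \ref{extensionlemma} provides $\Phi$. Finally, take $h_j$, $h$, and $H$ from Lemma \ref{deformationlemma}.

Let $P'\subseteq Y^j$ be generated by the closed cells that come within $\eta$ of $K'$. If a simplex $y$ of $Y$ has a vertex lying over $P'$, then $\eps(y)\in U$ by \eqref{mesh}, and so $\phi(y)\in L$. This applies in particular to $\hat z$ whenever the cylinder of $(z,i)$ meets $\pr_j^{-1}(P')$. Thus $\Phi$ maps $\pr_j^{-1}(P')\subseteq G^j$ into $L$.

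The homotopy $H$ keeps $K'$ over $|P'|$, and $\eps h$ is within $2\eta$ of the identity. We therefore have homotopies of maps of pairs
\[|\Phi\psi^j|\,h_j\simeq|\phi|\,h\simeq f\eps h\simeq f.\]
Let $F'\subseteq F^j$ be the part lying over $P'$. The map on the left is $h_j:(K,K')\to(|F^j|,|F'|)$ followed by the realization of $\Phi\psi^j:(F^j,F')\to(X,L)$. By (R2), $h_j$ lifts to $(\fat{F^j},\fat{F'})$ up to homotopy of pairs. Composing this lift with $\fat{\Phi\psi^j}$ gives $\wt f$.
\end{proof}

To deduce injectivity on homotopy groups, we must move a given sphere into a finite simplicial subset.

\begin{lemma}\label{cylinderlemma}
Let $X$ be a $0$-good simplicial Hausdorff space and let $g:S^{n-1}\to\fat{X}$ be a map, where $n\geq1$. There is a levelwise homotopy equivalence $X\to X'$ to a $0$-good simplicial Hausdorff space such that $g$ is homotopic in $\fat{X'}$ to a map into $\fat{L}$ for some finite simplicial subset $L\subseteq X'$.
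\end{lemma}

\begin{proof}
Let $Z_p=\Sing X_p$. By (R1), (R2), and the properties of $\gamma$, the maps $\diag Z\leftarrow Q(\diag Z)\to X$ induce weak equivalences of fat realizations. By simplicial approximation, the class of $g$ is represented by a simplicial map $L\to\diag Z$, where $L$ is an iterated barycentric subdivision of $\partial\Delta[n]$. Hence $g$ factors up to homotopy through the fat realization of the induced map $QL\to X$.

Let $X'$ be the levelwise double mapping cylinder of $X\leftarrow QL\to L$. Then $g$ deforms into $\fat{L}$. Explicitly, $X'_p$ is obtained from $X_p$ by attaching a cone on the contractible polyhedron $|D^{Im(a)}|$ for each $a\in L_p$. So $X'_p$ is Hausdorff and $X_p\to X'_p$ is a homotopy equivalence. Moreover, $s_iX'_{p-1}$ is the union of $s_iX_{p-1}$ and the cones indexed by $i$-degenerate $a$. In particular, $s_iX'_{p-1}\setminus X_p$ is open in $X'_p$.

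Let $c:(S,S_0)\to(X'_p,s_iX'_{p-1})$ be as in Definition \ref{defgood}, and let $S'$ be the closure of the set of points not mapped into $s_iX'_{p-1}$. By the openness just noted, $c(S'\cap S_0)\subseteq s_iX_{p-1}$. After deleting finitely many points, $c(S')$ misses the cone points, so $c|_{S'}$ may be pushed into $X_p$ rel.\ $S'\cap S_0$. Now apply the $0$-goodness of $X$ on $S'$, and use the stationary homotopy on the rest of $S$. Thus $X'$ is $0$-good.
\end{proof}

\begin{theorem}\label{mainthm}
If $X$ is a $0$-good simplicial Hausdorff space, then $q:\fat{X}\to|X|$ is a weak homotopy equivalence. In particular, this holds if every $X_n$ is metrizable and locally path-connected.
\end{theorem}

\begin{proof}
Every path component of either realization meets $X_0$. Given $x\in X_0$, let $L$ be the simplicial subset it generates. Then $|L|=\{x\}$ and $\fat{L}$ is contractible. Lemma \ref{liftinglemma}, applied to $(D^n,S^{n-1})$, shows that $q$ is onto on $\pi_n(-,x)$.

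For injectivity, including on $\pi_0$, let $n\geq1$ and let $g:S^{n-1}\to\fat{X}$ be a map such that $qg$ is null-homotopic. By Lemma \ref{cylinderlemma} and (R1), we may assume that $g$ has image in $\fat{L}$ for a finite simplicial subset $L$. Extend $qg$ to $f:(D^n,S^{n-1})\to(|X|,|L|)$, and take $\wt f$ from Lemma \ref{liftinglemma}. Then $q\wt f|_{S^{n-1}}\simeq qg$ in $|L|$, so $\wt f|_{S^{n-1}}\simeq g$ in $\fat{L}$ by (R2). Hence $g$ is null-homotopic in $\fat{X}$. The last statement follows from Proposition \ref{goodprop}.
\end{proof}

Combining the theorem with (R1) and the skeletal spectral sequence of $\fat{X}$ \cite[\S 1.4]{ERW} gives the following.

\begin{corollary}\label{invariancecor}
A levelwise weak equivalence $X\to X'$ of $0$-good simplicial Hausdorff spaces induces a weak equivalence $|X|\to|X'|$. For each such $X$, there is a natural spectral sequence in singular homology $E^1_{s,t}=H_t(X_s)\Rightarrow H_{s+t}(|X|)$.
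\end{corollary}

\section{Some Applications}\label{secapplications}

\subsection{Classifying spaces of monoids}

For a topological monoid $M$, let $B_\bullet M$ be the bar construction, with $B_pM=M^p$, and let $BM=|B_\bullet M|$.

\begin{theorem}\label{monoidthm}
Let $M$ be a Hausdorff topological monoid with identity $e$ such that $(M,e)$ is $0$-cofibered. Then
\begin{enumerate}
\item $\fat{B_\bullet M}\to BM$ is a weak equivalence,
\item if $\pi_0(M)$ is a group, then $M\to\Omega BM$ is a weak equivalence,
\item if $\pi_0(M)$ is central in $H_{*}(M)$, then $H_{*}(M)[\pi_0(M)^{-1}]\cong H_{*}(\Omega BM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The image of a degeneracy in $M^{p+1}$ is defined by setting one coordinate equal to $e$. Deforming that coordinate shows that $B_\bullet M$ is $0$-good, which proves (1). The compactly generated monoid $M'=|\Sing M|$ is well-pointed, and $BM'\to BM$ is a weak equivalence by Corollary \ref{invariancecor}. Statements (2) and (3) hold for $M'$ by \cite[Proposition 1.5]{Segal} and \cite[Proposition 1]{MS}. They follow for $M$ by naturality.
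\end{proof}

\begin{example}
The hypothesis cannot be dropped, even for metrizable abelian groups. Let $G=\bigoplus_{\bbn}\bbz/2$, topologized as a subgroup of $\prod_{\bbn}\bbz/2$. The standard generators converge to $0$, so the corresponding loops in $BG$ form a null sequence. Infinite concatenations of these loops show that $\pi_1(BG)\to\prod_{\bbn}\pi_1(B\bbz/2)$ is onto. Thus $\pi_1(BG)$ is uncountable, while $\pi_0(G)$ is countable.
\end{example}

\subsection{Reduced suspensions}

Let $(A,e)$ be a based Hausdorff space and $T$ a finite based simplicial set. The terms $A\wedge T_p$ of the simplicial space $A\wedge T$ are finite wedges of copies of $A$, and $|A\wedge T|\cong A\wedge|T|$. For $T=S^n_\bullet=\Delta[n]/\partial\Delta[n]$, this is the reduced suspension $\Sigma^nA$.

\begin{theorem}\label{suspthm}
For a path-connected Hausdorff space $A$ and $e\in A$, the following are equivalent:
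\begin{enumerate}
\item $A$ is sequentially $0$-connected at $e$,
\item $\fat{A\wedge T}\to A\wedge|T|$ is a weak equivalence for every finite based $T$,
\item $\fat{A\wedge S^1_\bullet}\to\Sigma A$ is a weak equivalence.
\end{enumerate}
When these hold, there is a natural first quadrant spectral sequence
\[E^2_{s,t}=\pi_s\bigl(p\mapsto\pi_t(A\wedge T_p)\bigr)\Rightarrow\pi_{s+t}(A\wedge|T|).\]
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) View $A\wedge T_{p+1}$ as a subspace of a finite power of $A$. The image of a degeneracy is defined by setting certain coordinates equal to $e$. Deform these coordinates, keeping each one stationary where it already equals $e$. The deformation stays in the wedge, so $A\wedge T$ is $0$-good and Theorem \ref{mainthm} applies.

(2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (1) The terms of $A\wedge S^1_\bullet$ are path-connected and the $0$-th term is a point, so the fat realization is simply connected \cite[Lemma 2.4]{ERW}. By \cite{BG2}, $\Sigma A$ is simply connected only if $A$ is sequentially $0$-connected at $e$.

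The spectral sequence is that of the levelwise connected bisimplicial set $p\mapsto\Sing(A\wedge T_p)$ \cite[Theorem B.5]{BF}. Its abutment is identified by (2).
\end{proof}

Thus the homotopy groups of all iterated suspensions of a Peano continuum are governed by its finite wedge powers, however wild the basepoint may be.

\begin{remark}
The map $q$ in Theorem \ref{mainthm} need not be a homotopy equivalence. Let $X=\bbh\wedge S^1_\bullet$, whose terms are Peano continua. For $n\geq0$, consider the open subset of $\fat{X}$ on which some $n+1$ positive barycentric coordinates exceed all the others. It deforms into $X_n\times\{\text{barycenter}\}$ and then into the point $X_0$. These sets cover $\fat{X}$. A right homotopy inverse of $q$ would therefore make the small spheres of $\Sigma\bbh$ null-homotopic, but each of them is a retract of $\Sigma\bbh$.
\end{remark}

\subsection{Transfinite abelianization}

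Let $A$ be path-connected and Hausdorff, and let $J(A)=\bigcup_nJ_n(A)$ be the James reduced product of $(A,e)$. For a null sequence $\{\alpha_n\}$ of loops at $e$, let $\prod_\tau\alpha_n$ denote their concatenation over the complementary intervals of the Cantor set. Let $C_\tau$ be the normal subgroup of $\pi_1(A,e)$ generated by all classes $[\prod_\tau\alpha_n][\prod_\tau\alpha_{\varphi(n)}]^{-1}$, where $\varphi$ is a permutation of $\bbn$. It contains the commutator subgroup. Brazas and Gillespie \cite[Theorems 4.10 and 5.16, Remark 5.36]{BG1} showed that the suspension homomorphism $\pi_1(A,e)\to\pi_2(\Sigma A)$ factors through natural maps
\[\pi_1(A,e)/C_\tau\xrightarrow{\ \Lambda\ }\pi_1(J(A),e)\xrightarrow{\ \wt\lambda_{\#}\ }\pi_2(\Sigma A)\]
and that $\Lambda$ is onto. They asked whether the three groups are always naturally isomorphic \cite[Problem 5.43]{BG1}.

\begin{theorem}\label{problemthm}
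For every path-connected Hausdorff space $A$, the map $\Lambda$ is an isomorphism. If $A$ is sequentially $0$-connected at $e$, then so is $\wt\lambda_{\#}$.
\end{theorem}

\begin{proof}
First, suppose that $A$ is sequentially $0$-connected at $e$. Then $\Sigma A$ is simply connected, so $\pi_2(\Sigma A)\cong H_2(\Sigma A)$. In the spectral sequence of Corollary \ref{invariancecor} for $A\wedge S^1_\bullet$, the groups $E^2_{s,0}$ and $E^2_{0,t}$ vanish for $s,t>0$. Hence $H_2(\Sigma A)\cong E^2_{1,1}$ is the cokernel of
\[(p_1)_{*}-\nabla_{*}+(p_2)_{*}:H_1(A\vee A)\to H_1(A),\]
where $p_1,p_2$ are the projections and $\nabla$ is the fold map. By naturality and the case $A=S^1$, the resulting map $\pi_1(A,e)\to\pi_2(\Sigma A)$ is the suspension homomorphism up to sign. So this homomorphism is onto, and its kernel is generated by commutators and the classes $[\nabla\beta][p_1\beta\cdot p_2\beta]^{-1}$, where $\beta$ is a loop in $A\vee A$.

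On each component of $I\setminus\beta^{-1}(e)$, the loop $\beta$ stays in one summand. Thus, up to constant subpaths, $\nabla\beta$ and $p_1\beta\cdot p_2\beta$ are concatenations of the same null family of loops over two countable linear orders. Embed each order, with infinite complement, in the order of the complementary intervals of the Cantor set, and place constant loops on the unused intervals. As in the proof of \cite[Lemma 3.8]{BG1}, the two loops are then homotopic to $\prod_\tau\alpha_n$ and $\prod_\tau\alpha_{\varphi(n)}$ for some $\{\alpha_n\}$ and $\varphi$. The kernel therefore lies in $C_\tau$, and $\wt\lambda_{\#}\Lambda$ is an isomorphism. Since $\Lambda$ is onto, both factors are isomorphisms.

Now let $A$ be arbitrary, and let $H:D^2\to J(A)$ be a null-homotopy of a loop $\alpha$ in $A$. By \cite[Proposition 5.4, Lemma 5.6, and Proposition 5.8]{BG1}, $H$ maps continuously into some $J_n(A)$, which is a Hausdorff quotient of $A^n$. Padding words with $e$ defines a map from $J_n(A)$ to the symmetric product $A^n/\mathfrak{S}_n$. Choose a surjective path $I\to D^2$ starting at the basepoint. By path lifting for finite group actions \cite[Chapter II, Theorem 6.2]{Bredon}, its image in $A^n/\mathfrak{S}_n$ lifts to a path in $A^n$, which starts at $(e,\dots,e)$.

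The union $A'$ of the images of the $n$ coordinate paths is a Peano continuum by the Hahn-Mazurkiewicz Theorem. The compact space $J_n(A')$ embeds in $J_n(A)$ and contains $Im(H)$. So $\alpha$ is a loop in $A'$ that is null-homotopic in $J(A')$. The first case, applied to $A'$, gives $[\alpha]\in C_\tau$.
\end{proof}

\begin{example}\label{counterexample}
The second statement of Theorem \ref{problemthm} fails without its hypothesis. Let $A_0$ be the unreduced cone on a convergent sequence, based at the limit point of its base, and let $A=A_0\vee S^1$. Then $\pi_1(A,e)\cong\bbz$, so $\pi_1(J(A),e)$ is cyclic. However, $A_0$ is not sequentially $0$-connected at its basepoint, so $\Gamma=\pi_1(\Sigma A_0)$ is nontrivial \cite{BG2}. The space $\Sigma A=\Sigma A_0\vee S^2$ is obtained by attaching a $2$-cell along a constant map. Hence $\pi_2(\Sigma A)\cong\pi_2(\Sigma A_0)\oplus\bbz[\Gamma]$, which is not cyclic.
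\end{example}

Outside the setting of Theorem \ref{suspthm}, $0$-goodness is not necessary for $q$ to be a weak equivalence. For example, if $A$ is a convergent sequence and $X_n=A^{n+1}$, with projections and diagonals as structure maps, then both realizations are contractible although $X$ is not $0$-good. On the other hand, $0$-goodness is inherited by open simplicial subspaces. This suggests a local form of the question.

\begin{problem}
Characterize the simplicial Hausdorff spaces $X$ such that $q:\fat{U}\to|U|$ is a weak equivalence for every open simplicial subspace $U\subseteq X$.
\end{problem}

\end{document}
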